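\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{q}[prop]{Question}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof of the Chen--Tian convergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Chen and Tian \cite{CT1,CT2} showed that, on a K\"ahler-Einstein manifold, the K\"ahler-Ricci flow deforms a metric of positive bisectional curvature to one of constant holomorphic sectional curvature. This paper gives a short proof of their result, Theorem 1.1 of \cite{CT2}, in all dimensions.

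\begin{theo}[Chen--Tian]\label{main}
Suppose that the compact complex manifold $M$ carries a K\"ahler-Einstein metric of positive scalar curvature. Let $g(0)$ be a K\"ahler metric in $2\pi c_1(M)$ whose bisectional curvature is nonnegative everywhere and positive at some point. Then the solution of
\begin{equation}\label{flow}
\p_t g_{i\bar j}=g_{i\bar j}-R_{i\bar j}
\end{equation}
converges exponentially fast, in every $C^k$ norm, to a K\"ahler-Einstein metric whose curvature is
$R_{i\bar jk\bar l}=\frac1{n+1}(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})$, where $n=\dim_{\mathbb C}M$.
\end{theo}

The convergence is proved under weaker hypotheses.

\begin{theo}\label{conv}
Let $M$ be a Fano manifold with vanishing Futaki invariant, and let $g(0)\in 2\pi c_1(M)$ have nonnegative bisectional curvature. Then the solution of \eqref{flow} converges exponentially fast, in every $C^k$ norm, to a K\"ahler-Einstein metric.
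\end{theo}

\begin{rem}
The given K\"ahler-Einstein metric serves only to make the Futaki invariant vanish. Strict positivity of the curvature serves only to identify the limit.
\end{rem}

\begin{rem}
In Theorem \ref{main}, the condition on the K\"ahler class only fixes the scale, as in \cite{CT2}. Indeed, under the curvature hypothesis the Bochner formula shows that every harmonic $(1,1)$-form is a constant multiple of the K\"ahler form (cf.\ \cite{GK}).
\end{rem}

Several proofs of the convergence are known. The original one combines the functionals $E_k$ and Tian's Moser--Trudinger inequality with the segment inequality, Moser iteration, a moving gauge, and the estimates of Yau and Calabi. The later ones rest on Perelman's estimates \cite{ST}, and so on his noncollapsing theorem, and each needs further substantial input.

Phong, Song, Sturm and Weinkove \cite{PSSW1} use the lower bound of the K-energy \cite{BM} to show that $\Ric-g\to0$. They then apply Chen's pinching theorem \cite{Chen} to get a uniform positive curvature bound, deduce an eigenvalue bound, and invoke the convergence theorem of \cite{PSSW2}. Cao and Zhu \cite{CZ} replace the K-energy by the Futaki invariant, at the cost of passing to a limit soliton and applying Gu's rigidity theorem. Convergence without curvature assumptions was announced by Perelman and proved by Tian and Zhu \cite{TZ}. The short proof of that result by Guo, Phong and Sturm \cite{GPS} quotes Perelman's estimates, the properness of the K-energy modulo automorphisms, and Ko\l odziej's H\"older estimate.

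The present proof uses none of these theorems on noncollapsing, energy functionals, compactness or rigidity. It needs no estimate for the Monge--Amp\`ere equation beyond long-time existence, and it does not use the Frankel conjecture. Everything quoted is listed in Section \ref{quoted} and was known by 1989. We follow a single quantity, the relative entropy $H$ of the Ricci potential $u$, and prove that $H'\le -cH$. Two observations make this possible.

\begin{enumerate}
\item When $\Ric\ge0$, an upper bound for $H$ bounds the diameter. The weighted Poincar\'e inequality concentrates each distance function in an annulus of fixed width. The entropy bound gives this annulus a definite volume, and volume comparison then bounds its radius. This replaces the noncollapsing theorem.
\item \emph{Nonnegative} bounded bisectional curvature already makes $T^{1,0}M\otimes K_M^{-1}$ \emph{uniformly} Nakano positive, once its metric is multiplied by a small power of $e^{-u}$. This follows from the case of equality in the Demailly--Skoda inequality. So there is a uniform spectral gap from time zero, and no uniform positive lower bound on the curvature has to be established first.
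\end{enumerate}

We have not found these two observations in the literature. The other steps adapt known arguments, and we prove them in full. The weighted Poincar\'e inequality is Futaki's \cite{Fu2}, and the monotonicity of $H$ appears in \cite{Pali,PSSW2,He}. Cao, Chen and Zhu \cite{CCZ} bounded the diameter by volume comparison, starting from noncollapsing and a Harnack inequality. Section \ref{sec:curv} is a shortened form of Perelman's maximum principle argument \cite{ST}. The eigenvalues of $\bar\p$ on vector fields were brought into the subject by Phong and Sturm \cite{PS}. The closest earlier work is \cite{PSSW1}, which applies the Demailly--Skoda inequality \cite{DS} to them and contains Theorem \ref{conv} for $n\le2$. That a spectral gap and a vanishing Futaki invariant give exponential decay goes back to \cite{CT1}, and was proved in general, using Perelman's estimates, by Z.~Zhang \cite{Zh}. The limit is identified by the argument of Chen \cite{Chen}, based on an inequality of Mok \cite{Mok}.

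Section 2 fixes the notation and introduces $H$. Sections 3 and 4 bound the diameter and the curvature. Section 5 establishes the spectral gap, and Section 6 proves Theorem \ref{conv}. Section 7 completes the proof of Theorem \ref{main}, and Section 8 contains some remarks.

\section{Setup and known results}

\subsection{Notation}

Throughout, $M$ is compact and connected, and $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ lies in $2\pi c_1(M)$. We compute in unitary frames and sum over repeated indices. For a real function $f$ we put $\Delta f=f_{i\bar i}$ and $|\nabla f|^2=f_if_{\bar i}$, so that $|df|^2=2|\nabla f|^2$. The scalar curvature is $R=R_{i\bar i}$.

A \emph{curvature tensor} is a tensor $S_{i\bar jk\bar l}$ that is symmetric in $i,k$ and in $j,l$ and satisfies $\ov{S_{i\bar jk\bar l}}=S_{j\bar il\bar k}$. We write $S(X,Y)=S_{X\bar XY\bar Y}$. These values determine $S$ by polarization. We write $S\ge0$ if they are all nonnegative, and $S>0$ if they are positive for $X,Y\neq0$. Thus nonnegative bisectional curvature means $\Rm\ge0$.

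The Ricci potential $u$ and two probability measures $m,\mu$ are defined by
\[
u_{i\bar j}=T_{i\bar j}:=g_{i\bar j}-R_{i\bar j},\qquad
dm=\frac{\omega^n}{\int_M\omega^n},\qquad d\mu=e^{-u}dm,\qquad \mu(M)=1 .
\]
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\mu)$. The letters $C$ and $c$ denote positive constants independent of $t$.

\subsection{Results that are quoted}\label{quoted}

Besides the maximum principle, linear elliptic theory and the evolution equation of the curvature, we use the following results.

\begin{enumerate}
\item[(A)] (Cao \cite{Cao}.) The flow \eqref{flow} exists for all $t\ge0$ and stays in $2\pi c_1(M)$.
\item[(B)] (Bando \cite{Ba}, Mok \cite{Mok}.) The condition $\Rm\ge0$ is preserved. If in addition $\Rm>0$ at one point at $t=0$, then $\Rm>0$ everywhere for $t>0$.
\item[(C)] (Futaki \cite{Fu1}.) For a holomorphic vector field $X$, the Futaki invariant $\int_MX(u)\,dm$ does not depend on the metric in $2\pi c_1(M)$. In particular it vanishes if $M$ has a K\"ahler-Einstein metric.
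\item[(D)] (Bishop--Gromov.) If $\Ric\ge0$, then $r^{-2n}m(B(x,r))$ is nonincreasing in $r$.
\item[(E)] (Hamilton \cite{Ha}, Shi \cite{Shi}.) If $|\Rm|$ is bounded on $M\times[0,\infty)$ along \eqref{flow}, then so is each $|\nabla^k\Rm|$.
\item[(F)] (The Nakano--H\"ormander estimate \cite[Ch.~VIII, Theorem 6.1]{De}.) Let $E$ be a Hermitian holomorphic vector bundle on a compact K\"ahler manifold. Suppose that its curvature satisfies $\Theta_{i\bar j\alpha\bar\beta}\,\zeta^{i\alpha}\ov{\zeta^{j\beta}}\ge\kappa|\zeta|^2$ for all $\zeta\in T^{1,0}M\otimes E$, where $\kappa>0$. Then every smooth $\bar\p$-closed $(0,1)$-form $\xi$ with values in $K_M\otimes E$ equals $\bar\p v$ for a smooth section $v$ with $\int|v|^2\omega^n\le\kappa^{-1}\int|\xi|^2\omega^n$.
\end{enumerate}

\subsection{The weighted Laplacian and the entropy}

For a complex function $f$, let $Df$ be the $(1,0)$ vector field with components $f_{\bar j}$. The adjoint of $D$ in $L^2(\mu)$ is $D^*X=(u_j-\nabla_j)X^j$. The operator $L=D^*D$ is elliptic and self-adjoint, and its kernel consists of the constants.

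\begin{lem}[Futaki]\label{boch}
Let $Lf=\lambda f$ with $\lambda\ne0$ and $f\neq 0$, and put $X=Df$. Then
\begin{equation}\label{eq:boch}
\|\bar\p X\|^2=(\lambda-1)\|X\|^2 .
\end{equation}
Hence $\lambda\ge1$. If $\lambda=1$, then $X$ is holomorphic. If $\lambda>1$, then $X$ is orthogonal to every holomorphic vector field.
\end{lem}

\begin{proof}
For any $(1,0)$ vector field $Y$, commuting derivatives and using $R_{j\bar k}+u_{j\bar k}=g_{j\bar k}$ gives
\begin{equation}\label{eq:comm}
(DD^*Y)^k=(u_j-\nabla_j)\nabla_{\bar k}Y^j+Y^k .
\end{equation}
Now $DD^*X=\lambda X$, and $\nabla_{\bar k}X^j=f_{\bar j\bar k}$ is symmetric in $j,k$. Taking $Y=X$ in \eqref{eq:comm}, pairing with $X$ and integrating by parts yields \eqref{eq:boch}. If $Y$ is holomorphic, then $DD^*Y=Y$ by \eqref{eq:comm}, so $\lambda(X,Y)=(X,DD^*Y)=(X,Y)$.
\end{proof}

Since all nonzero eigenvalues of $L$ are at least $1$, real smooth functions satisfy
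\begin{equation}\label{poin}
\int_M\Big(f-\int_Mf\,d\mu\Big)^2d\mu\le\int_M|\nabla f|^2d\mu .
\end{equation}
By approximation, this also holds for Lipschitz functions. Define the entropy
\begin{equation}\label{defH}
H=-\int_Mu\,d\mu=\int_M(e^u-1-u)\,d\mu\ \ge0 .
\end{equation}

\begin{lem}\label{evol}
Along \eqref{flow},
\begin{equation}\label{eq:u}
\p_tu=\Delta u+u+H,\qquad \p_t\,d\mu=-(u+H)\,d\mu ,
\end{equation}
and
\begin{equation}\label{eq:H}
-H'=\|Du\|^2-\|u+H\|^2\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Since $\p_tg_{i\bar j}=u_{i\bar j}$, we have $\p_t\,dm=\Delta u\,dm$ and $\p_tR_{i\bar j}=-(\Delta u)_{i\bar j}$. Hence $\p_tu=\Delta u+u+h$ with $h=h(t)$, and $\p_t\,d\mu=-(u+h)\,d\mu$. The normalization $\mu(M)=1$ forces $h=H$. The function $u+H$ has $\mu$-mean zero, so
\[
-H'=\int_M\Delta u\,d\mu-\int_Mu(u+H)\,d\mu=\|Du\|^2-\|u+H\|^2 .
\]
This is nonnegative by \eqref{poin}.
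\end{proof}

From now on $g(t)$ solves \eqref{flow} and $\Rm\ge0$ at $t=0$. By (A) and (B), the solution exists and satisfies $\Rm\ge0$ for all $t\ge 0$. In particular $\Ric\ge0$.

\section{Estimate of the diameter}

\begin{prop}\label{diam}
The diameter of $g(t)$ is at most a constant $d_0$ depending only on $n$ and $H(0)$. Moreover,
\begin{equation}\label{vol}
m(B(x,r))\ge(r/d_0)^{2n}\qquad\text{for all }x\in M,\ 0<r\le d_0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and $x$, and set
\[
a=\int_Md(x,y)\,d\mu(y),\qquad A=\{y:\ |d(x,y)-a|<2\}.
\]
By \eqref{poin} and Chebyshev's inequality, $\mu(A)\ge3/4$.

Young's inequality states that $\rho\phi\le\rho\log\rho-\rho+e^{\phi}$ for $\rho>0$ and real $\phi$. Take $\rho=e^{-u}$ and $\phi=N\mathbf 1_A$, where $N=2H(0)+2$, and integrate against $dm$. This gives
\[
\tfrac34N\le H(t)+e^Nm(A).
\]
Since $H(t)\le H(0)$, we obtain $m(A)\ge e^{-N}$. On the other hand, if $a>2$, then (D) gives
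\[
m(A)\le m(B(x,a+2))-m(B(x,a-2))\le1-\Big(\frac{a-2}{a+2}\Big)^{2n}.
\]
Therefore $a\le C(n,H(0))$, for every $x$. Integrating $d(x,x')\le d(x,y)+d(x',y)$ against $d\mu(y)$ bounds the diameter, and \eqref{vol} then follows from (D).
\end{proof}

\section{$C^0$ and curvature estimates}\label{sec:curv}

\begin{prop}\label{bounds}
The functions $|u|$ and $|\nabla^k\Rm|$, for each $k\ge0$, are bounded on $M\times[0,\infty)$.
\end{prop}

\begin{proof}
Put $b=n+H(0)$. We first show that $u\ge-b$. Since $\Delta u=n-R\le n$, equation \eqref{eq:u} gives $\p_t(u+b)\le u+b$. So if $u<-b$ on a nonempty open set $U$ at some time, this remains true on $U$ at all later times. Then $u+H\le-n$ on $U$, and \eqref{eq:u} gives $\frac{d}{dt}\mu(U)\ge n\,\mu(U)$. This is incompatible with $\mu(U)\le1$.

Next write $\Box=\p_t-\Delta$. Equation \eqref{eq:u} and the Bochner formula give
\begin{equation}\label{eq:box}
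\Box|\nabla u|^2=|\nabla u|^2-|u_{ij}|^2-|u_{i\bar j}|^2,\qquad
\Box\Delta u=\Delta u-|u_{i\bar j}|^2 .
\end{equation}
Let $v=u+b+1\ge1$ and $F=|\nabla u|^2-Kv$, where $K>2(b+1)$ is so large that $F<0$ at $t=0$. Since $\Box v\ge v-(b+1)$,
\[
\Box F\le F-|u_{ij}|^2-|u_{i\bar j}|^2+K(b+1).
\]
Suppose that $F$ vanishes at some point at a first time. There we have $\Box F\ge0$ and $\nabla u\ne0$, and $\nabla F=0$ reads
$u_{ij}u_{\bar j}+u_{i\bar j}u_j=Ku_i$. Hence $|u_{ij}|+|u_{i\bar j}|\ge K$, and so
\[
0\le\Box F\le-\tfrac12K^2+K(b+1)<0,
\]
a contradiction. Thus $|\nabla u|^2<Kv$, so $\sqrt v$ is uniformly Lipschitz. The normalization of $u$ gives $\min u\le0$, and the diameter is bounded. It follows that $u$ and $|\nabla u|$ are bounded.

Finally, by \eqref{eq:box}, the function $P=2|\nabla u|^2-\Delta u$ satisfies
\[
\Box P\le P-|u_{i\bar j}|^2\le P-\tfrac1n\big(P-2|\nabla u|^2\big)^2 .
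\]
The right side is negative when $P$ is large, so $P\le C$ by the maximum principle. Hence $R=n-\Delta u\le C$. For unit vectors we have $0\le\Rm(X,Y)\le R$, so $|\Rm|\le C$ by polarization. The derivatives are bounded by (E).
\end{proof}

\section{A uniform spectral gap}

The following lemma is pure linear algebra.

\begin{lem}\label{alg}
For every $\Lambda>0$ there is $s=s(n,\Lambda)>0$ with the following property. If $\Rm\ge0$ is a curvature tensor on $\mathbb C^n$ with $|\Rm|\le\Lambda$, then for all $\zeta\in\mathbb C^n\otimes\mathbb C^n$,
\begin{equation}\label{eq:alg}
\Big(R_{i\bar jk\bar l}+R_{i\bar j}\,g_{k\bar l}+s\,(g_{i\bar j}-R_{i\bar j})\,g_{k\bar l}\Big)\zeta^{ik}\ov{\zeta^{jl}}\ \ge\ \frac s2\,|\zeta|^2 .
\end{equation}
\end{lem}

\begin{proof}
Take $|\zeta|=1$, and put
\[
\rho=R_{i\bar j}\,\zeta^{ik}\ov{\zeta^{jk}},\qquad
\Phi=\rho+R_{i\bar jk\bar l}\,\zeta^{ik}\ov{\zeta^{jl}} .
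\]
The left side of \eqref{eq:alg} is $\Phi+s(1-\rho)$. For $Y\in\mathbb C^n$, let $\zeta\bar Y$ be the vector with components $\zeta^{ia}\ov{Y^a}$. A standard complex Gaussian vector $Y$ satisfies
$\mathbb E\big[\ov{Y^a}\,Y^bY^k\,\ov{Y^l}\big]=\delta_{ab}\delta_{kl}+\delta_{ak}\delta_{bl}$. Therefore
\[
\Phi=\mathbb E\big[\Rm(\zeta\bar Y,Y)\big]\ge0 .
\]
This is the Demailly--Skoda inequality.

We claim that $\Phi=0$ implies $\rho=0$. If $\Phi=0$, then $\Rm(\zeta\bar Y,Y)=0$ for every $Y$. So $\zeta\bar Y$ lies in the kernel of the semidefinite Hermitian form $Z\mapsto\Rm(Z,Y)$. That is,
\[
\zeta^{ia}R_{i\bar jk\bar l}\,\ov{Y^a}\,\ov{Y^l}\,Y^k=0\qquad\text{for all $Y$ and $j$.}
\]
The coefficients of this polynomial in $Y,\bar Y$ vanish. Hence, for each fixed $k$, the tensor $A_{alj}=\zeta^{ia}R_{i\bar jk\bar l}$ is skew in its first two indices. It is also symmetric in its last two, and so
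\[
A_{alj}=-A_{laj}=-A_{lja}=A_{jla}=A_{jal}=-A_{ajl}=-A_{alj}.
\]
Thus $\zeta^{ia}R_{i\bar jk\bar l}=0$ for all $a,j,k,l$. Tracing in $k,l$ gives $\rho=0$, as claimed.

The pairs $(\Rm,\zeta)$ with $\Rm\ge0$, $|\Rm|\le\Lambda$, $|\zeta|=1$ and $\rho\ge\frac12$ form a compact set. By the claim, $\Phi>0$ on this set, so there is $s>0$ with $\Phi\ge s\rho$ on it. Then $\Phi+s(1-\rho)\ge s$ when $\rho\ge\frac12$. When $\rho\le\frac12$, we have $\Phi+s(1-\rho)\ge s/2$ because $\Phi\ge0$.
\end{proof}

\begin{prop}\label{gap}
There is $\delta>0$, independent of $t$, such that $L$ has no eigenvalue in the interval $(1,1+\delta)$.
\end{prop}

\begin{proof}
By Proposition \ref{bounds}, Lemma \ref{alg} applies at all points and times with a single $s$. Give $E=T^{1,0}M\otimes K_M^{-1}$ the metric induced by $g(t)$, multiplied by $e^{-su}$. Its curvature is
$R_{i\bar jk\bar l}+(R_{i\bar j}+s\,u_{i\bar j})g_{k\bar l}$, which is the tensor in \eqref{eq:alg}. So (F) applies with $\kappa=s/2$ and $K_M\otimes E=T^{1,0}M$.

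Let $Lf=\lambda f$ with $\lambda>1$ and $f\ne0$, and put $X=Df$. By (F), there is a vector field $X'$ with $\bar\p X'=\bar\p X$ and
\[
\int_M|X'|^2e^{-su}dm\le\frac2s\int_M|\bar\p X|^2e^{-su}dm .
\]
As $u$ is bounded, this gives $\|X'\|^2\le C\|\bar\p X\|^2$. The field $X'-X$ is holomorphic, so it is orthogonal to $X$ by Lemma \ref{boch}. Using \eqref{eq:boch}, we conclude that
\[
\|X\|^2\le\|X'\|^2\le C\|\bar\p X\|^2=C(\lambda-1)\|X\|^2 .
\]
Take $\delta=1/C$.
\end{proof}

\section{Exponential convergence}

In this section the Futaki invariant of $M$ is assumed to vanish.

\begin{prop}\label{decay}
Along the flow, $H'\le-cH$. Consequently $\|u\|^2\le Ce^{-ct}$.
\end{prop}

\begin{proof}
The function $u+H$ is orthogonal to the constants. Write $u+H=\theta+f$, where $L\theta=\theta$ and $f$ is orthogonal to the eigenspaces of the eigenvalues $0$ and $1$. By \eqref{eq:H} and Proposition \ref{gap},
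\[
-H'=(Lf,f)-\|f\|^2\ge\delta\|f\|^2 .
\]
The vector field $X=D\theta$ is holomorphic, and $\theta=D^*X$. Therefore
\[
\int_M\theta\,d\mu=0,\qquad\int_M\theta\,dm=\int_MX(u)\,dm=0 .
\]
Since $dm-d\mu=(e^u-1)\,d\mu$, both $\theta$ and the constants are orthogonal to $e^u-1$. As $u$ is bounded, it follows that
\[
c\|u\|^2\le\int_Mu\,(e^u-1)\,d\mu=\int_Mf\,(e^u-1)\,d\mu\le C\|f\|\,\|u\| .
\]
Thus $\|f\|\ge c\|u\|$. Finally, $c\|u\|^2\le H\le C\|u\|^2$ by \eqref{defH} and the bound on $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
All covariant derivatives of $T=g-\Ric$ are bounded, by Proposition \ref{bounds}. Since $T_{i\bar j}=u_{i\bar j}$, integrating by parts $k+2$ times gives
\[
\int_M|\nabla^kT|^2dm\le C_k\int_M|u|\,|\nabla^{2k+2}T|\,dm\le C_k\,e^{-ct/2}.
\]
The function $|\nabla^kT|$ is uniformly bounded and uniformly Lipschitz. If $N_k$ is its maximum at time $t$, then it is at least $N_k/2$ on a ball of radius $c_kN_k\le d_0$. By \eqref{vol}, $N_k^{2n+2}\le C_ke^{-ct/2}$. Hence there is $\alpha>0$, independent of $k$, such that
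\begin{equation}\label{eq:T}
|\nabla^kT|\le C_ke^{-\alpha t}.
\end{equation}

Recall that $\p_tg=T$. The case $k=0$ of \eqref{eq:T} shows that the metrics $g(t)$ are uniformly equivalent. Let $\hat\nabla$ be the connection of $g(0)$. The tensor $\Gamma=\nabla-\hat\nabla$ satisfies $\p_t\Gamma^k_{ij}=g^{k\bar l}\nabla_iT_{j\bar l}$. If $\hat\nabla^j\Gamma$ is bounded for all $j<k$, then \eqref{eq:T} gives $\p_t\hat\nabla^k\Gamma=O(e^{-\alpha t})$, so $\hat\nabla^k\Gamma$ is bounded too. By induction all $\hat\nabla^k\Gamma$ are bounded, and therefore $\p_t\hat\nabla^kg=\hat\nabla^kT=O(e^{-\alpha t})$ for every $k$. Thus $g(t)$ converges at the rate $e^{-\alpha t}$, in every $C^k$ norm, to a K\"ahler metric $g_\infty$ with $T=0$.
\end{proof}

\section{Pinching of the curvature and proof of the main theorem}

For a curvature tensor $S$, put
\[
Q_S(X,Y)=\sum_{p,q}\Big(S_{X\bar Xp\bar q}\,S_{q\bar pY\bar Y}-|S_{X\bar pY\bar q}|^2+|S_{X\bar Yp\bar q}|^2\Big).
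\]
Regard $T$ as an endomorphism, and let vectors move in time by $\p_tX=-\frac12TX$. This motion preserves Hermitian products. For such vectors, the evolution equation of the curvature \cite{Ba,Mok} takes the form
\begin{equation}\label{eq:Rm}
\p_t\big[\Rm(X,Y)\big]=(\Delta\Rm)(X,Y)+Q_{\Rm}(X,Y)-\Rm(X,Y),
\end{equation}
where $\Delta=\frac12(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$.

\begin{lem}[Mok]\label{null}
If $S\ge0$ and $S(X,Y)=0$, then $Q_S(X,Y)\ge0$.
\end{lem}

\begin{proof}
For real $r$, the coefficient of $r^2$ in $S(X+rZ,Y+rW)$ is nonnegative. Averaging it over $(Z,W)$ and $(\sqrt{-1}Z,-\sqrt{-1}W)$ gives
\[
S(Z,Y)+S(X,W)+2\re S_{X\bar ZY\bar W}\ge0 .
\]
Choose a unitary basis $e_p$ in which $S_{X\bar Xp\bar q}$ is diagonal, with entries $a_p\ge0$. The matrix $B_{pq}=S_{X\bar pY\bar q}$ is symmetric. For $\tau>0$, take $Z=e_p$ and $W=-\sum_qB_{pq}e_q/(a_q+\tau)$. This yields $S(e_p,Y)\ge\sum_q|B_{pq}|^2/(a_q+\tau)$. Hence, by the symmetry of $B$,
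\[
\sum_p(a_p+\tau)\,S(e_p,Y)\ge\sum_{p,q}\frac{a_p+\tau}{a_q+\tau}\,|B_{pq}|^2\ge\sum_{p,q}|B_{pq}|^2 .
\]
Letting $\tau\to0$, we see that the first sum in $Q_S$ is at least the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (C) and Theorem \ref{conv}, $g(t)$ converges exponentially to a K\"ahler-Einstein metric $g_\infty$. It remains to compute the curvature of $g_\infty$. Put $G_{i\bar jk\bar l}=g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$.

Fix $\eta\in(0,\frac14)$, and choose $t_0>0$ such that $|T|<\eta$ for $t\ge t_0$. By (B), there is $\eps_0>0$ with $\Rm-\eps_0G>0$ at time $t_0$. Let $\eps(t)>0$ solve
\[
\eps'=\eps\,\big(1-4\eta-(n+1)\eps\big),\qquad\eps(t_0)=\eps_0 .
\]
We claim that $S=\Rm-\eps G$ is positive for all $t\ge t_0$.

If not, there is a first time at which $S(X,Y)=0$ for some unit vectors $X,Y$ at some point. At this time $S\ge0$. Extend $X$ and $Y$ in space by parallel transport along radial geodesics, and in time as above. At the given point and time,
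\begin{equation}\label{eq:touch}
\p_t\big[S(X,Y)\big]\le0,\qquad(\Delta\Rm)(X,Y)=\Delta\big[S(X,Y)\big]\ge0 .
\end{equation}
Put $z=g_{X\bar Y}$ and $\gamma=G(X,Y)=1+|z|^2$. The Ricci trace of $S$ is
\[
\sigma=\big(1-(n+1)\eps\big)g-T .
\]
Substitute $\Rm=S+\eps G$ into the three sums that make up $Q_{\Rm}(X,Y)$, and use $S(X,Y)=0$. They exceed the corresponding sums for $S$ by
\begin{gather*}
\eps(\sigma_{X\bar X}+\sigma_{Y\bar Y})+\eps^2(n+2+|z|^2),\qquad \eps^2(2+2|z|^2),\\
2\eps\re(\bar z\,\sigma_{X\bar Y})+\eps^2\big(1+(n+2)|z|^2\big),
\end{gather*}
respectively. Together with Lemma \ref{null}, this gives
\[
Q_{\Rm}(X,Y)\ge2\eps\gamma\big(1-(n+1)\eps\big)-4\eps|T|+(n+1)\eps^2\gamma .
\]
Since $\Rm(X,Y)=\eps\gamma$, equation \eqref{eq:Rm} and the second inequality in \eqref{eq:touch} yield
\[
\p_t\big[S(X,Y)\big]\ge\gamma\Big(\eps\big(1-(n+1)\eps\big)-\eps'\Big)-4\eps|T|=4\eps\,(\gamma\eta-|T|)>0 .
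\]
This contradicts the first inequality in \eqref{eq:touch} and proves the claim.

As $t\to\infty$, we have $\eps(t)\to(1-4\eta)/(n+1)$. Since $\eta$ is arbitrary, the tensor $S_\infty=\Rm-\frac1{n+1}G$ of the metric $g_\infty$ is nonnegative. Its Ricci trace is $\Ric-g_\infty=0$. Hence $S_\infty(X,Y)=0$ for all $X,Y$, and $S_\infty=0$.
\end{proof}

\section{Concluding remarks}

\begin{rem}
The convergence also holds for potentials. From $\Delta u=T_{i\bar i}$, the normalization of $u$ and the smooth convergence of $g(t)$, it follows that $u\to0$ exponentially in every $C^k$ norm. A solution of the potential equation of \cite{CT2} has $\p_t\varphi=u+\beta(t)$, where $\beta'=\beta-H$ by \eqref{eq:u}. Choose the constant $\varphi(0)$ so that $\beta(0)=\int_0^\infty e^{-r}H(r)\,dr$. Then $\beta(t)=\int_t^\infty e^{t-r}H(r)\,dr$ decays exponentially, and so does $\p_t\varphi$.
\end{rem}

\begin{rem}
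Chen and Tian also extend their theorem to orbifolds. That extension is not treated here. We note only that our argument involves no injectivity radius, and that its global input consists of (A)--(F), the maximum principle and elliptic theory.
\end{rem}

The Futaki invariant enters the proof at one point, in Proposition \ref{decay}. The bounds of Sections 3 and 4 and the gap of Section 5 hold without it. So the following question, raised in a related form in \cite{PSSW1} and \cite{CST}, is all that separates this argument from a proof of the Frankel conjecture.

\begin{q}
Is there a short direct proof that positive bisectional curvature forces the Futaki invariant to vanish?
\end{q}

\end{document}
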